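\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\title[Gevrey regularity in the parabolic Signorini problem]{Analyticity in
space and Gevrey regularity in time of the free boundary in the parabolic
Signorini problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near its regular points, the free boundary in the parabolic Signorini problem
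is shown to be real analytic in space and of Gevrey class $2$ in time.
Conversely, every graph with this regularity is locally a free boundary. All
solutions near a regular point are classified by convergent series.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Consider a solution $v$ of the \emph{parabolic Signorini problem}
\begin{align}
\label{eq:sig1}
\Delta v-\partial_t v=0&\quad\text{in }Q_1^+,\\
\label{eq:sig2}
v\geq\phi,\quad-\partial_{x_n}v\geq0,\quad(v-\phi)\partial_{x_n}v=0
&\quad\text{on }Q_1',
\end{align}
in dimension $n\geq2$, with a smooth \emph{thin obstacle} $\phi=\phi(x',t)$
(the notation is collected at the end of this section). We take $v$ in the class
$H^{3/2,3/4}$, to which weak solutions belong locally \cite{DGPT}. The problem
describes semipermeable walls and the control of temperature on a boundary
\cite{DL}, and its time-monotone solutions model the melting of a thin sheet of
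ice \cite{CCT}.

The \emph{coincidence set} and the \emph{free boundary} of $v$ are
$$
\Lambda(v):=\{v=\phi\}\cap Q_1',\qquad
\Gamma(v):=\partial_{Q_1'}\bigl(\{v>\phi\}\cap Q_1'\bigr).
$$
A free boundary point is \emph{regular} if $v-\phi$ blows up there to a rotation
of $c\Re(x_{n-1}+ix_n)^{3/2}$, $c>0$. All other free boundary points have
frequency at least $2$. Thus $(x_0,t_0)\in\Gamma(v)$ is regular exactly when
\begin{equation}\label{eq:regular}
\limsup_{r\to0+}\ r^{-2}\sup_{Q_r^+(x_0,t_0)}|v-\phi|=\infty;
\end{equation}
see \cite[\S\S7--11]{DGPT}.

Danielli, Garofalo, Petrosyan and To \cite{DGPT} proved that near a regular
point $\Gamma(v)$ is a graph with a H\"older continuous spatial normal.
Petrosyan and Zeller \cite{PZ} showed that $\partial_tv$ is bounded, and is
H\"older continuous at regular points. It follows that the graph is
$C^{1,\alpha}$ in space and time; see also \cite{ACM}. Building on this,
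Banerjee, Smit Vega Garcia and Zeller \cite{BSZ} obtained $C^\infty$ regularity
for $\phi\equiv0$. In the time-independent problem the free boundary is real
analytic near regular points, by Koch, Petrosyan and Shi \cite{KPS}; see
\cite{KRS} for variable coefficients. To our knowledge, nothing beyond
$C^\infty$ has been proved in the time-dependent problem, in either space or time.

In this paper we determine exactly which surfaces occur as regular free
boundaries. For a multi-index $\beta$ in the space and time variables, let
$[\beta]$ be its parabolic order, in which each time derivative counts twice.
We write $f\in\cG(E)$ if, for some $C$,
$$
|\partial^\beta f|\leq C^{[\beta]+1}[\beta]!\quad\text{on }E,\text{ for all }\beta.
$$
Equivalently,
$|\partial_x^\alpha\partial_t^jf|\leq C^{|\alpha|+j+1}|\alpha|!\,(2j)!$, so that
$f$ is real analytic in space and of Gevrey class $2$ in time. The zero obstacle
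and all real analytic obstacles belong locally to $\cG$.

\begin{theorem}\label{thm:gevrey}
Let $v$ solve \textup{\eqref{eq:sig1}--\eqref{eq:sig2}} with $\phi\in\cG(Q_1')$,
and let $(x_0,t_0)$ be a regular free boundary point. After a rotation in
$\R^{n-1}$, there are $r>0$ and $g\in\cG(Q_r''(x_0'',t_0))$ such that
\begin{equation}\label{eq:graph}
\Lambda(v)\cap Q_r'(x_0,t_0)=\{x_{n-1}\leq g(x'',t)\}\cap Q_r'(x_0,t_0).
\end{equation}
In particular, at every time the regular points form a real analytic
$(n-2)$-dimensional manifold.
\end{theorem}

The proof occupies \S\ref{sec:legendre} and \S\ref{sec:gevrey}.

\medskip
Our second result says that this is the only local restriction on the free
boundary.

\begin{theorem}\label{thm:converse}
Let $\phi\in\cG(Q_1')$ and $g\in\cG(Q_1'')$, with $g(0,0)=0$. For some $r>0$
there is a solution of the Signorini problem in $Q_r^+$, with thin obstacle
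$\phi$, whose coincidence set is $\{x_{n-1}\leq g(x'',t)\}\cap Q_r'$ and whose
free boundary points are all regular.
\end{theorem}

This follows from a classification of all solutions near a regular point,
Theorem~\ref{thm:class} in \S\ref{sec:class}. Each solution is the sum of a
convergent series, determined by $g$ and by one further, freely chosen, function
of class $\cG$. As a consequence, the Gevrey index $2$ cannot be lowered, even for
$\phi\equiv0$ (Corollary~\ref{cor:sharp}). These results are local and concern
regular points on a flat thin space. We do not study the structure of the set of
non-regular points.

We take the $C^\infty$ regularity from \cite{BSZ}. The partial Legendre
transform, and the observation that it leads to an operator of Baouendi--Grushin
type, come from \cite{KPS}. The induction on nested domains is classical
\cite{MN}; for nondegenerate parabolic equations and the Stefan problem see
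\cite{KN}. Expansions of finite order near a smooth slit appear in
\cite{DS,BSZ}. The main point of our argument is that, after a division by one
of the Legendre variables and a lifting to two more dimensions, the equation
becomes a polynomial identity with constant coefficients. All the quantities in
this identity are controlled by a single weighted $L_2$ estimate.

\subsection*{Notation}
\begin{itemize}
\item For $x\in\R^n$ we put $x'=(x_1,\dots,x_{n-1})$ and
$x''=(x_1,\dots,x_{n-2})$. The symbols $\Delta'$, $\nabla''$, $\Delta''$ refer to
these groups of variables. If $n=2$, the variable $x''$ is absent.
\item $Q_r(x_0,t_0)=B_r(x_0)\times(t_0-r^2,t_0]$, and $Q_r^+$ is its part in
$\{x_n>0\}$. The analogous cylinders in $(x',t)$ and $(x'',t)$ are $Q_r'$ and
$Q_r''$. The center is omitted when it is the origin. ``Near the origin'' always
refers to such backward neighborhoods.
\item $H^{\ell,\ell/2}$ are the parabolic H\"older spaces of \cite[\S2.2]{DGPT}.
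\item $|\beta|$ is the usual order of a multi-index. We often use
\begin{equation}\label{eq:binom}
\sum_{\beta'\leq\beta,\ [\beta']=j}\binom{\beta}{\beta'}\leq\binom{[\beta]}{j},
\end{equation}
which holds because $(1+\sigma)^2$ dominates $1+\sigma^2$ coefficientwise.
\item Locally, $\cG$ is closed under products, differentiation, composition with
an outer real analytic function, and polynomial substitutions in the space
variables.
\end{itemize}

\section{The Legendre transform at regular points}\label{sec:legendre}

We move the regular point to the origin and remove the obstacle. Since
$\phi\in\cG$, the series
\begin{equation}\label{eq:tildephi}
\tilde\phi(x,t):=\sum_{k=0}^\infty\frac{x_n^{2k}}{(2k)!}
(\partial_t-\Delta')^k\phi(x',t)
\end{equation}
converges with all its derivatives for small $x_n$. Its sum is caloric and even
in $x_n$, and $\tilde\phi=\phi+O(x_n^2)$. Hence
$$
u:=v-\tilde\phi
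$$
solves the Signorini problem with zero obstacle near the origin and has the same
coincidence set as $v$. By \eqref{eq:regular}, the origin is regular for $u$. We
may therefore use the following known result, for which see \cite[\S11]{DGPT},
\cite{PZ} and \cite[\S4]{BSZ}.

\begin{proposition}\label{prop:known}
Let $u$ solve the parabolic Signorini problem with zero obstacle, and let the
origin be a regular free boundary point. After a rotation in $\R^{n-1}$, there
are $r>0$ and $g\in C^\infty(\overline{Q_r''})$, with $g(0,0)=0$ and
$\nabla''g(0,0)=0$, such that
$\Lambda(u)\cap Q_r'=\{x_{n-1}\leq g(x'',t)\}\cap Q_r'$.
\end{proposition}

We introduce normal coordinates $(s,\rho)\in\R^{n-2}\times\R$ around the graph of
$g$ by
\begin{equation}\label{eq:fermi}
x'=X(s,\rho,t):=(s,g(s,t))+\rho N(s,t),\qquad
N:=\frac{(-\nabla''g,1)}{\sqrt{1+|\nabla''g|^2}}.
\end{equation}
The Euclidean metric of $\R^{n-1}$ becomes $d\rho^2+\sum h_{ij}\,ds_i\,ds_j$,
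with $h_{ij}=X_{s_i}\cdot X_{s_j}$. Therefore
\begin{equation}\label{eq:heat}
\Delta-\partial_t=\partial_\rho^2+\partial_{x_n}^2+b\,\partial_\rho+\cT,\qquad
\cT=\sum h^{ij}\partial_{s_i}\partial_{s_j}+\sum b_i\partial_{s_i}-\partial_t.
\end{equation}
The coefficients $b$, $b_i$, $h^{ij}$ are real analytic functions of $\rho$ and of
finitely many derivatives of $g$, and $h^{ij}=\delta_{ij}$ at the origin. Next put
$$
z:=\rho+ix_n,\qquad y=y_1+iy_2:=z^{1/2}.
$$
The half-space $\{x_n\geq0\}$ corresponds to the quadrant $y_1,y_2\geq0$. The
coincidence set corresponds to $y_1=0$, and the free boundary to $y=0$. In these
variables
\begin{equation}\label{eq:L}
\cL:=4|y|^2(\Delta-\partial_t)
=\partial_{y_1}^2+\partial_{y_2}^2
+2b\,(y_1\partial_{y_1}-y_2\partial_{y_2})+4|y|^2\cT,
\end{equation}
with coefficients evaluated at $\rho=y_1^2-y_2^2$.

Extend $u$ to be odd in $y_1$ and even in $y_2$. In the original variables, this
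is the odd reflection across the interior of the coincidence set and the even
reflection across its complement. So near each point with $y\neq0$ the extension
is a caloric function of $(x,t)$, where $x_n=2y_1y_2$. In particular its
derivatives $u_{x_j}$ are defined for $y\neq0$. For $j<n$ they are odd in $y_1$
and even in $y_2$, while $u_{x_n}$ is even in $y_1$ and odd in $y_2$.

\begin{lemma}\label{lem:smooth}
The functions $u,u_{x_1},\dots,u_{x_n}$ are $C^\infty$ in $(y,s,t)$ near the
origin, up to $t=0$. Moreover,
\begin{equation}\label{eq:lead}
u=c(s,t)\Re y^3+O(|y|^5),\qquad c(0,0)>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be one of these functions. As $u$ and $\nabla u$ are continuous and vanish
on the free boundary, $f$ is continuous and vanishes for $y=0$. We have $\cL f=0$
for $y\neq0$. Cutting a test function off from $\{|y|\leq\delta\}$ produces an
error bounded by $C\sup_{|y|\leq2\delta}|f|$, because $y$ is two-dimensional.
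Hence $\cL f=0$ in distributions across $y=0$.

To reach $t=0$ we continue $f$ forward in time. Extend the coefficients smoothly
to $t>0$, and let $U$ be a small ball in $(y,s)$. Complete $C_0^\infty(U)$ in the
$L_2$ norm of $(\nabla_yf,|y|\nabla_sf,|y|f)$. On this space the spatial part of
$-\cL$ defines a bounded form which satisfies G\aa rding's inequality relative to
$L_2(U;|y|^2dy\,ds)$. Lions' theorem \cite[Ch.~3]{LM} gives a weak solution for
$t>0$ with initial value $f(\cdot,0)$. Together with $f$, it is a distributional
solution in a full neighborhood of the origin.

Let $Z_k=\sum_j(h^{-1/2})_{kj}\partial_{s_j}$. Then $\cL$ is the sum of the squares
of the fields $\partial_{y_l}$ and $2y_lZ_k$, plus a vector field whose time
component is $-4|y|^2\partial_t$. One bracket with $\partial_{y_l}$ produces
$Z_k$, and two brackets with $\partial_{y_1}$ produce the time direction. So $\cL$
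is hypoelliptic by H\"ormander's theorem \cite{Hor}, and $f$ is smooth.

Since $u=o(|y|^2)$ and $u$ is odd in $y$, it equals a homogeneous cubic in $y$ up
to $O(|y|^5)$. By \eqref{eq:L} this cubic is harmonic in $y$, and by its parity it
is $c(s,t)\Re y^3$. We have $c\geq0$ because $u\geq0$ for $y_2=0$. If $c(0,0)=0$,
then $u=O(r^{5/2})$ on $Q_r^+$, contradicting \eqref{eq:regular}.
\end{proof}

We now describe the equation satisfied by the Legendre transform. Its variables
will be $\zeta=(\xi,\eta)\in\R^3\times\R$, together with $x''$ and $t$. Put
$$
\Omega_r:=\{|\zeta|<r\}\times Q_r'',\qquad
P:=\Delta_\zeta+4|\zeta|^2(\Delta''-\partial_t).
$$
Let $\cD$ be the family of operators
\begin{equation}\label{eq:D}
1,\quad\partial_{\zeta_i};\qquad
\partial_{\zeta_i}\partial_{\zeta_l},\quad
\partial_{x_j},\quad
\zeta_i\partial_{\zeta_l}\partial_{x_j},\quad
\zeta_i\zeta_l\partial_{x_j}\partial_{x_k},\quad
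\zeta_i\zeta_l\partial_t,
\end{equation}
where $1\leq i,l\leq4$ and $1\leq j,k\leq n-2$. We write $\cD W$ for the vector
$(LW)_{L\in\cD}$. If $W$ is even in $\eta$, we also write
$\cD^*W:=(\cD W,W_\eta/\eta)$.

\begin{lemma}\label{lem:legendre}
There is a polynomial $\cQ$, depending only on $n$ and containing only quadratic
and cubic terms, with the following property. For small $\epsilon>0$ there are
$W_\epsilon\in C^\infty(\overline{\Omega_1})$, even in $\eta$, such that
\begin{equation}\label{eq:W}
PW_\epsilon=\cQ(\cD^*W_\epsilon),\qquad
W_\epsilon(0,x'',t)=-\epsilon^{-2}g(\epsilon^2x'',\epsilon^4t),
\end{equation}
and $W_\epsilon\to0$ in $C^\infty(\overline{\Omega_1})$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
Multiply $u$ by a constant so that $c(0,0)=2/3$. For the moment let $\xi$ be a
scalar, and set
$$
\xi:=u_{x_{n-1}},\qquad\eta:=u_{x_n},\qquad w:=u-\xi x_{n-1}-\eta x_n.
$$
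For $s=0$ and $t=0$ we have $x''=0$ and $x_{n-1}=\rho$, and \eqref{eq:lead} gives
$(\xi,\eta)=(y_1,-y_2)+O(|y|^3)$. For $y=0$ we have $\xi=\eta=0$ and $x''=s$.
Hence $(y,s,t)\mapsto(\xi,\eta,x'',t)$ is a smooth diffeomorphism near the origin.
It commutes with the two reflections. Thus $w$ is a smooth function of
$(\xi,\eta,x'',t)$, odd in $\xi$ and even in $\eta$, and
\begin{equation}\label{eq:w0}
w(\xi,\eta,0,0)=\xi\eta^2-\tfrac13\xi^3+O(|(\xi,\eta)|^5).
\end{equation}
Moreover $w_\xi=-x_{n-1}$, $w_\eta=-x_n$, $w_t=u_t$, and $w_{x_j}=u_{x_j}$ for
$j\leq n-2$.

Let $M$ be the Hessian of $w$ in $(\xi,\eta)$, and let
$m_j=(w_{x_j\xi},w_{x_j\eta})$. For $(\xi,\eta)\neq0$, the Hessian of $u$ in
$(x_{n-1},x_n)$ is $-M^{-1}$, and $u_{x_jx_j}=w_{x_jx_j}-m_j\cdot M^{-1}m_j$.
Multiplying the heat equation by $-\det M$ gives
\begin{equation}\label{eq:leg}
\operatorname{tr}M+(\det M)(w_t-\Delta''w)
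+\sum_j m_j\cdot(\operatorname{adj}M)\,m_j=0.
\end{equation}

Write $w=\xi V$. Then $V$ is smooth and even in $\xi$ and $\eta$, and
$V(0,0,x'',t)=-g(x'',t)$. By \cite{Whi}, we may regard $V$ as a smooth radial
function of $\xi\in\R^3$, and we do so from now on. Put
$$
A_1=\Delta_\xi V,\quad A_2=V_{\eta\eta},\quad
A_3=V_\eta+\xi\cdot\nabla_\xi V_\eta,\quad
S_j=V_{x_j}+\xi\cdot\nabla_\xi V_{x_j}.
$$
The diagonal entries of $M$ are $|\xi|A_1$ and $|\xi|A_2$, its off-diagonal entry
is $A_3$, and $m_j=(S_j,|\xi|V_{x_j\eta})$. Dividing \eqref{eq:leg} by $|\xi|$, we
obtain
\begin{multline}\label{eq:V}
\Delta_\zeta V+\bigl(|\xi|^2A_1A_2-A_3^2\bigr)(V_t-\Delta''V)\\
+\sum_j\bigl(A_2S_j^2-2A_3S_jV_{x_j\eta}+A_1|\xi|^2V_{x_j\eta}^2\bigr)=0.
\end{multline}
By continuity this holds for $\xi=0$ as well. Now
$$
A_3=\eta\,(V_\eta/\eta)+\sum_{i=1}^3\xi_iV_{\xi_i\eta}.
$$
Attach the explicit factors $\zeta_i$ to $V_t$, $\Delta''V$ and $V_{x_j\eta}$. The
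left side of \eqref{eq:V} then becomes $\Delta_\zeta V$ plus a cubic form with
constant coefficients. Its arguments are $V_\eta/\eta$ and the functions $LV$,
where $L$ stands after the semicolon in \eqref{eq:D}.

All these arguments have weight $2$ under the scaling
$(\epsilon\zeta,\epsilon^2x'',\epsilon^4t)$. So
$V_\epsilon=\epsilon^{-2}V(\epsilon\zeta,\epsilon^2x'',\epsilon^4t)$ also solves
\eqref{eq:V}. By Taylor's formula, \eqref{eq:w0}, and the vanishing of $g$ and
$\nabla''g$ at the origin,
$$
V_\epsilon\to V^0:=\eta^2-\tfrac13|\xi|^2\quad\text{in }C^\infty(\overline{\Omega_1}).
$$
The function $V^0$ solves \eqref{eq:V}, and for it all arguments of the cubic
form are constant. Specifically, $A_1=-2$, $A_2=2$, $A_3=2\eta$, and the
derivatives in $x''$ and $t$ vanish. Hence the linearization of \eqref{eq:V} at
$V^0$ is $P$, and $W_\epsilon=V_\epsilon-V^0$ satisfies \eqref{eq:W}.
\end{proof}

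\section{Gevrey regularity of the free boundary}\label{sec:gevrey}

For $1/2\leq r\leq1$ we use the norms
$$
\|f\|_{l,r}:=\sum_{|\gamma|\leq l}
\bigl\||\zeta|^{-1}\partial^\gamma f\bigr\|_{L_2(\Omega_r)},
$$
where $\gamma$ runs over multi-indices in all the variables $(\zeta,x'',t)$. They
are finite for smooth $f$, since $\zeta\in\R^4$, and they dominate the usual
Sobolev norms. As $\Omega_r\subset\R^{n+3}$, the Leibniz rule and the Sobolev
embedding give
\begin{equation}\label{eq:algebra}
\|f_1f_2\|_{l,r}\leq C\|f_1\|_{l,r}\|f_2\|_{l,r}\quad\text{for }l\geq n+4.
\end{equation}
If $W$ is even in $\eta$, then
$W_\eta/\eta=\int_0^1W_{\eta\eta}(\xi,\sigma\eta,x'',t)\,d\sigma$. The substitution
$\eta\mapsto\sigma\eta$ has norm at most $\sigma^{-1/2}$ in $\|\cdot\|_{0,r}$, so
\begin{equation}\label{eq:hardy}
\|\partial^\beta(W_\eta/\eta)\|_{l,r}\leq2\|\partial^\beta W_{\eta\eta}\|_{l,r}
\quad\text{for every }\beta.
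\end{equation}
The linear theory we need is contained in the next lemma.

\begin{lemma}\label{lem:linear}
Let $l\geq1$, $1/2\leq r<r+\delta\leq1$, and $w\in C^\infty(\overline{\Omega_1})$.
Then
$$
\|\cD w\|_{l,r}\leq C_{n,l}\Bigl(\|Pw\|_{l,r+\delta}
+\delta^{-2}\bigl\||\zeta|^2w\bigr\|_{l,r+\delta}
+\delta^{-2}\|w\|_{l-1,r+\delta}\Bigr).
$$
\end{lemma}

\begin{proof}
Write $\|\cdot\|$ for the $L_2$ norm and $\|f\|_*=\||\zeta|^{-1}f\|$.

Suppose first that $w$ vanishes near the lateral boundary and the bottom of
$\Omega_1$. Let $H=-\Delta_\zeta-4|\zeta|^2\Delta''$, so that
$-Pw=4|\zeta|^2w_t+Hw$. Integration by parts gives
$$
\iint w_t\,Hw=\frac12\int_{\{t=0\}}
\bigl(|\nabla_\zeta w|^2+4|\zeta|^2|\nabla''w|^2\bigr)\geq0,\qquad
\iint\Delta_\zeta w\,\Delta''w=\|\nabla_\zeta\nabla''w\|^2.
$$
Expanding the square, we find
$$
\|Pw\|_*^2\geq16\bigl\||\zeta|w_t\bigr\|^2+\|\Delta_\zeta w\|_*^2
+8\|\nabla_\zeta\nabla''w\|^2+16\bigl\||\zeta|D^2_{x''}w\bigr\|^2.
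$$
Calder\'on--Zygmund operators are bounded on $L_2(\R^4;|\zeta|^{-2}d\zeta)$
\cite{Ste}, so $\|D^2_\zeta w\|_*\leq C\|\Delta_\zeta w\|_*$. Hardy's inequality
$\|f\|_*\leq\|\nabla_\zeta f\|\leq\|\nabla_\zeta f\|_*$ then controls $\nabla''w$,
$\nabla_\zeta w$ and $w$. Thus
\begin{equation}\label{eq:global}
\|\cD w\|_*\leq C\|Pw\|_*.
\end{equation}

For general $w$, take a cutoff $\chi=\chi_1(\zeta)\chi_2(x'',t)$ equal to $1$ on
$\Omega_r$ and vanishing near the lateral boundary and the bottom of
$\Omega_{r+\delta}$. Put $\nabla_G=(\nabla_\zeta,2|\zeta|\nabla'')$. Since $\chi_1$
is constant for $|\zeta|\leq1/2$, we can arrange that
$$
|\nabla_G\chi|\leq C\delta^{-1}|\zeta|,\qquad
|P(\chi^2)|+|\zeta|^2|\chi_t|\leq C\delta^{-2}|\zeta|^2.
$$
Multiplying $Pw$ by $\chi^2w$ and integrating gives, with norms over
$\Omega_{r+\delta}$,
$$
\|\chi\nabla_Gw\|^2\leq C\|Pw\|_*\bigl\||\zeta|w\bigr\|
+C\delta^{-2}\bigl\||\zeta|w\bigr\|^2.
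$$
Now $P(\chi^2w)=\chi^2Pw+4\chi\nabla_G\chi\cdot\nabla_Gw+wP(\chi^2)$. Applying
\eqref{eq:global} to $\chi^2w$, we obtain
\begin{equation}\label{eq:local}
\|\cD w\|_{0,r}\leq C\Bigl(\|Pw\|_{0,r+\delta}
+\delta^{-2}\bigl\||\zeta|^2w\bigr\|_{0,r+\delta}\Bigr).
\end{equation}

Finally, we apply \eqref{eq:local} to $\partial^\gamma w$, $|\gamma|\leq l$. We
argue by induction on the number of $\zeta$-derivatives in $\gamma$, and shrink
the radius by $\delta/(l+1)$ at each step. For $L\in\cD$ or $L=P$, the commutator
$[\partial^\gamma,L]w$ is a sum of bounded multiples of
$$
\partial^{\gamma'}w,\qquad\partial_{\zeta_i}\partial^{\gamma'}w,\qquad
\partial_{x_j}\partial^{\gamma'}w,
$$
where $|\gamma'|\leq l$ and $\gamma'$ has fewer $\zeta$-derivatives than $\gamma$.
These are components of $\cD\partial^{\gamma'}w$, so they have been estimated at
an earlier step. Also
$$
\bigl\||\zeta|^2\partial^\gamma w\bigr\|_{0,r+\delta}
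\leq\bigl\||\zeta|^2w\bigr\|_{l,r+\delta}+C\|w\|_{l-1,r+\delta}.
$$
The lemma follows.
\end{proof}

The next statement allows lower order terms and normal derivatives, both of
which will be needed in \S\ref{sec:class}.

\begin{proposition}\label{prop:gevrey}
Let $m=n+4$, and let $\cQ$ be either zero or the polynomial of
Lemma~\ref{lem:legendre}. There is $\epsilon_0=\epsilon_0(n)>0$ for which the
following holds. Suppose that $W\in C^\infty(\overline{\Omega_1})$ is even in
$\eta$ and solves
\begin{equation}\label{eq:general}
PW=\sum_{L\in\cD}e_L\,LW+\cQ(\cD^*W),
\end{equation}
where $e_L\in\cG(\Omega_1)$ and
$\|\cD^*W\|_{m+3,1}+\sum_L\|e_L\|_{m+3,1}\leq\epsilon_0$. Then
$W\in\cG(\Omega_{1/2})$.
\end{proposition}

\begin{proof}
We run the same argument twice. In the first round, $l=m+3$ and $\cB$ is the set
of multi-indices in $(x'',t)$. In the second round, $l=m$ and $\cB$ is the set of
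all multi-indices. In either round let
$$
E_k(r):=\max_{\beta\in\cB,\ [\beta]=k}\|\partial^\beta\cD^*W\|_{l,r},\qquad
a_k:=\sup_{1/2\leq r<1}(1-r)^kE_k(r)<\infty,
$$
an empty maximum being $0$. Define $d_k$ and $f_k$ in the same way as $a_k$, with
$(e_L)_{L\in\cD}$ and $PW$ in place of $\cD^*W$. We claim that
\begin{equation}\label{eq:rec}
a_k\leq C\bigl(f_k+ka_{k-1}+k^2a_{k-2}\bigr)+c_k,\qquad k\geq2.
\end{equation}
Here $C=C(n)$. In the first round $c_k=0$, and in the second round
$c_k\leq C_1^kk!$ for some $C_1$.

In the first round $\partial^\beta$ commutes with $P$ and $\cD$. Write
$\partial^\beta=\partial^\alpha\partial^{\beta'}$, where $\partial^\alpha$ is
$\partial_t$ or $\partial_{x_j}\partial_{x_i}$, so that $[\beta']=k-2$. The family
$\cD$ contains $\zeta_i^2\partial^\alpha$, $1$ and $\partial_{x_j}$. Therefore, for
every radius $r'$,
\begin{equation}\label{eq:lower}
\bigl\||\zeta|^2\partial^\beta W\bigr\|_{l,r'}+\|\partial^\beta W\|_{l-1,r'}
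\leq CE_{k-2}(r').
\end{equation}
Apply Lemma~\ref{lem:linear} to $\partial^\beta W$ with $\delta=(1-r)/k$, use
\eqref{eq:hardy}, and multiply by $(1-r)^k$. Since
$$
(1-r)^k\leq4(1-r-\delta)^k,\qquad
\delta^{-2}(1-r)^k\leq4k^2(1-r-\delta)^{k-2},
$$
this gives \eqref{eq:rec}.

In the second round we may use the outcome of the first, which is
\eqref{eq:final} below. It bounds by $C_1^kk!$ the contribution to $a_k$ of all
$\beta$ with at most three $\zeta$-derivatives. Suppose that $\beta$ has at least
four. Then \eqref{eq:lower} holds again, because $\cD$ contains $D^2_\zeta$. For
$L\in\cD$ or $L=P$, the commutator $[\partial^\beta,L]W$ consists of two kinds of
terms:
\begin{itemize}
\item $O(k)$ times a derivative of $W$ of parabolic order $k+1$, possibly
multiplied by some $\zeta_i$;
\item $O(k^2)$ times a derivative of $W$ of parabolic order $k$.
\end{itemize}
Each of these derivatives contains at least two $\zeta$-derivatives. Hence
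$$
\bigl\|[\partial^\beta,L]W\bigr\|_{l,r'}\leq
C\bigl(kE_{k-1}(r')+k^2E_{k-2}(r')\bigr),
$$
and \eqref{eq:rec} follows from Lemma~\ref{lem:linear} as before.

It remains to solve \eqref{eq:rec}. Fix $J\geq2$ and put
$$
a(\sigma)=\sum_{k=0}^Ja_k\frac{\sigma^k}{k!},\qquad
d(\sigma)=\sum_{k=0}^\infty d_k\frac{\sigma^k}{k!},\qquad
c(\sigma)=\sum_{k=2}^\infty c_k\frac{\sigma^k}{k!}.
$$
The last two series converge for small $\sigma$, and $a(0),d(0)\leq\epsilon_0$. By
\eqref{eq:general}, \eqref{eq:algebra} and \eqref{eq:binom},
$$
\sum_{k=0}^Jf_k\frac{\sigma^k}{k!}\leq C\bigl(d\,a+a^2+a^3\bigr)(\sigma).
$$
Summing \eqref{eq:rec}, we obtain for small $\sigma\geq0$
$$
a\leq\epsilon_0+a_1\sigma+c+C\bigl(\sigma+\sigma^2+d+a+a^2\bigr)a.
$$
Choose $\epsilon_0$ so that $C(6\epsilon_0+16\epsilon_0^2)\leq1/4$. Then choose
$\sigma_0>0$, independently of $J$, so that on $[0,\sigma_0]$
$$
a_1\sigma+c(\sigma)\leq\epsilon_0,\qquad\sigma+\sigma^2+d(\sigma)\leq2\epsilon_0.
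$$
If $a(\sigma)=4\epsilon_0$ at a point of this interval, the inequality above gives
$a(\sigma)\leq3\epsilon_0$, which is absurd. By continuity
$a(\sigma_0)<4\epsilon_0$. As $J$ is arbitrary,
\begin{equation}\label{eq:final}
a_k\leq4\epsilon_0\,\sigma_0^{-k}\,k!\quad\text{for all }k.
\end{equation}
After the second round, the Sobolev embedding gives $W\in\cG(\Omega_{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gevrey}]
Let $g$ be given by Proposition~\ref{prop:known}. For small $\epsilon$, the
function $W_\epsilon$ of Lemma~\ref{lem:legendre} satisfies the hypotheses of
Proposition~\ref{prop:gevrey} with $e_L=0$. So $W_\epsilon\in\cG(\Omega_{1/2})$.
Restricting to $\zeta=0$ and using \eqref{eq:W}, we conclude that $g\in\cG$ near
the origin.
\end{proof}

\section{Classification of solutions at regular points}\label{sec:class}

Given $g\in\cG$ with $g(0,0)=0$, we keep the coordinates $s$ and $z=\rho+ix_n$ of
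\eqref{eq:fermi}, with $0\leq\arg z\leq\pi$. The coefficients in \eqref{eq:heat}
now belong to $\cG$. Call a series
$$
F=\sum_{p,q\geq0}c_{pq}(s,t)\,z^p\bar z^q
$$
\emph{admissible} if its coefficients are real and, in a fixed neighborhood of the
origin,
\begin{equation}\label{eq:adm}
|\partial^\beta c_{pq}|\leq C^{p+q+[\beta]+1}[\beta]!
\quad\text{for all }p,q,\beta.
\end{equation}
Such a series converges with all its derivatives for small $z$. The following
theorem contains Theorem~\ref{thm:converse}: take $c_{00}=1$ and $c_{p0}=0$ for
$p\geq1$ in part (ii).

\begin{theorem}\label{thm:class}
Let $\phi\in\cG(Q_1')$, and let $\tilde\phi$ be given by \eqref{eq:tildephi}.
\begin{enumerate}
\item[(i)] If the origin is a regular point of a solution $v$ of
\textup{\eqref{eq:sig1}--\eqref{eq:sig2}}, then, in the coordinates of
Proposition~\ref{prop:known},
\begin{equation}\label{eq:expansion}
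v=\tilde\phi+\Re\bigl(z^{3/2}F\bigr)\quad\text{near the origin},
\end{equation}
where $F$ is admissible and $c_{00}(0,0)>0$.
\item[(ii)] Let $g\in\cG(Q_1'')$, $g(0,0)=0$. Let $c_{p0}$, $p\geq0$, be real
functions satisfying \eqref{eq:adm}, with $c_{00}(0,0)>0$. Then there is exactly
one admissible $F$ with these coefficients for which \eqref{eq:expansion} solves
the Signorini problem near the origin. Its coincidence set is
$\{x_{n-1}\leq g(x'',t)\}$, and all its free boundary points are regular.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{lem:smooth}, $u=y_1Y$, where $Y$ is smooth and even in $y_1$ and
$y_2$. Regard $Y$ as a function of $\zeta=(\xi,\eta)\in\R^3\times\R$, by setting
$y_1=|\xi|$ and $y_2=\eta$. Then \eqref{eq:L} gives
$$
\Delta_\zeta Y+2b\,(Y+\xi\cdot\nabla_\xi Y-\eta Y_\eta)+4|\zeta|^2\cT Y=0,
$$
with coefficients evaluated at $\rho=|\xi|^2-\eta^2$. These coefficients belong
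to $\cG$ by Theorem~\ref{thm:gevrey}. Hence
$Y(\epsilon\zeta,\epsilon^2s,\epsilon^4t)$ solves \eqref{eq:general} with $\cQ=0$
and $e_L\in\cG$, the variable $s$ playing the role of $x''$. Since
$h^{ij}=\delta_{ij}$ at the origin, $e_L\to0$ in $C^\infty$ as $\epsilon\to0$.
Proposition~\ref{prop:gevrey} applies to a small multiple of this function. Thus
$u$ belongs to $\cG$ as a function of $(y,s,t)$, and
$$
u=\sum_{j,k\geq0}u_{jk}(s,t)\,y^j\bar y^k,\qquad
|\partial^\beta u_{jk}|\leq C^{j+k+[\beta]+1}[\beta]!.
$$
Only terms with $j+k$ odd occur, because $u$ is odd in $y$. As $u$ is real and
even in $y_2$, the coefficients $u_{jk}=u_{kj}$ are real. Furthermore
$$
\partial_yu=2y\,\partial_zu=y\,(N\cdot\nabla_{x'}u-iu_{x_n}),
$$
and the last factor is smooth in $y$ by Lemma~\ref{lem:smooth}. So $u_{1k}=0$ for
all $k$. This proves \eqref{eq:expansion} with $c_{pq}=2u_{2p+3,2q}$, and
$c_{00}(0,0)>0$ by \eqref{eq:lead}.

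(ii) Let $\Theta=z\partial_z+\frac32$. By \eqref{eq:heat},
$(\Delta-\partial_t)(z^{3/2}F)=z^{1/2}F_1$, where
$$
F_1=4\Theta\partial_{\bar z}F+b\,\Theta F+z\,(b\,\partial_{\bar z}F+\cT F).
$$
Here the coefficients of \eqref{eq:heat} are expanded in powers of
$\rho=(z+\bar z)/2$, so $F_1$ is a power series in $z,\bar z$ with real
coefficients. The series $z^{1/2}F_1$ and its conjugate have no monomial in
common. Hence $\Re(z^{3/2}F)$ is caloric if and only if $F_1=0$, that is,
\begin{equation}\label{eq:goursat}
4\bigl(p+\tfrac32\bigr)(q+1)\,c_{p,q+1}
=-(b\,\Theta F)_{pq}-(b\,\partial_{\bar z}F+\cT F)_{p-1,q}.
\end{equation}
Subscripts denote coefficients, and the last term is absent for $p=0$. The right
side involves only $c_{p'q'}$ with $p'+q'\leq p+q$. So \eqref{eq:goursat}
determines $F$ uniquely from the $c_{p0}$.

We prove \eqref{eq:adm} by the method of majorants. Let $A\geq B\geq1$. Say that a
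series $f$ has the bound $(K,l)$ at $(p,q)$ if
$$
|\partial^\beta f_{pq}|\leq K\,A^{p+q}B^{[\beta]}\,
\frac{(p+q+[\beta]+l)!}{p!\,q!}\quad\text{for all }\beta.
$$
Fix $B$, $K$ and $M$ so large that two conditions hold for every $A\geq B$. First,
$F$ has the bound $(K,0)$ at each $(p,0)$. Second, each coefficient $e$ of
\eqref{eq:heat} satisfies
$$
|\partial^\beta e_{ij}|\leq M\,2^{-d}A^{i+j}B^{[\beta]}\frac{d!}{i!\,j!},
\qquad d=i+j+[\beta].
$$
If $f$ has the bound $(K',l)$ at all $(p',q')$ with $p'\leq p$ and $q'\leq q$, then
$ef$ has the bound $(2MK',l)$ at $(p,q)$. Indeed, by the Leibniz rule,
\eqref{eq:binom} and Vandermonde's identity, this reduces to
$$
\sum_{d=0}^J\binom Jd2^{-d}\,d!\,(J+l-d)!\leq2\,(J+l)!,\qquad J=p+q+[\beta],
$$
which holds because $\binom Jd\,d!\,(J+l-d)!\leq(J+l)!$.

Assume that $F$ has the bound $(K,0)$ whenever $p'+q'\leq p+q$. For $p'\leq p$ and
$q'\leq q$, the series $\Theta F$ has the bound $((p+\frac32)K,0)$. For
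$p'\leq p-1$ and $q'\leq q$, the series $\partial_{\bar z}F$ has the bound
$(AK,2)$, and the derivatives of $F$ that occur in $\cT F$ have the bound
$(B^2K,2)$. Substituting in \eqref{eq:goursat}, we see that at $(p,q+1)$ the series
$F$ has the bound
$$
\bigl(C_nM(A^{-1}+B^2A^{-2})K,\ 0\bigr).
$$
For large $A$ the induction closes. Since
$(p+q+k)!\leq3^{p+q+k}p!\,q!\,k!$, the series $F$ is admissible.

It remains to check the boundary conditions for $u=\Re(z^{3/2}F)$. Let $x_n=0$,
and stay near the origin. For $\rho>0$ we have
$u=c_{00}\rho^{3/2}+O(\rho^{5/2})>0$. There $\partial_{x_n}u=0$, because $u$ is
invariant under $z\mapsto\bar z$. For $\rho\leq0$, the factor $z^{3/2}$ is
imaginary and $F$ is real. Hence $u=0$ and
$$
-\partial_{x_n}u=\tfrac32c_{00}|\rho|^{1/2}+O(|\rho|^{3/2})\geq0.
$$
Thus $v=\tilde\phi+u$ is a solution of class $H^{3/2,3/4}$ with coincidence set
$\{\rho\leq0\}$. Condition \eqref{eq:regular} holds at every free boundary point,
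since $c_{00}>0$.
\end{proof}

\begin{corollary}\label{cor:sharp}
In every dimension $n\geq2$ there is a solution with $\phi\equiv0$ whose free
boundary is a regular graph $x_{n-1}=g(t)$, and $g$ belongs to no Gevrey class of
order less than $2$.
\end{corollary}

\begin{proof}
Take $g(t)=\sum_{k\geq1}e^{-2^k}\sin(4^kt)$. Then
$|g^{(j)}|\leq\sum_ke^{-2^k}2^{2kj}\leq C^{j+1}(2j)!$, so
Theorem~\ref{thm:converse} applies. For odd $j\geq3$, all terms of $g^{(j)}(0)$
have the same sign. The term with $j\leq2^k<2j$ gives
$|g^{(j)}(0)|\geq e^{-2j}j^{2j}$.
\end{proof}

\begin{remark}
The expansion \eqref{eq:expansion} also gives the exact behavior of the time
derivative studied in \cite{PZ}. If $\mathsf V=g_t/\sqrt{1+|\nabla''g|^2}$ is the
normal velocity of the free boundary, then
$$
\partial_t(v-\phi)=-\tfrac32\,c_{00}\,\mathsf V\,\Re z^{1/2}+O(|z|^{3/2}).
$$
So at every regular point where the free boundary moves, the H\"older exponent of
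$\partial_tv$ in space is exactly $1/2$.
\end{remark}

\end{document}
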